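\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage[hmargin=1.2in, vmargin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
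\newtheorem{remark}[theorem]{Remark}

\title[Concentrated NLS in two and three dimensions]{Global well-posedness of the Schr\"odinger equation with concentrated nonlinearity on three-manifolds and almost every two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing Schr\"odinger equation whose nonlinearity acts at one point of a closed manifold. We prove global well-posedness in the energy space, with unconditional uniqueness, on every closed three-manifold, in particular on $\T^3$, and on almost every flat two-torus. On every closed surface, including the square torus, we obtain global weak solutions, local regular solutions, and weak--strong uniqueness. The global theorem in two dimensions rests on a lattice point estimate, proved by refined decoupling for the cone: a random elliptic annulus of area comparable to $h$ contains fewer than $ch$ lattice points with probability $O(h^{-3+\eps})$, uniformly in its radius.
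\end{abstract}

\maketitle

\section{Introduction}

The Schr\"odinger equation with a \emph{concentrated nonlinearity} describes a wave which propagates freely except at a small nonlinear impurity. Its Cauchy problem is understood on $\R$, $\R^2$ and $\R^3$; see the review \cite{Ten23}. The periodic theory was begun by Lee and Rout \cite{LR25}, who proved global well-posedness in the energy space on the circle and left open the cases of $\T^2$ and $\T^3$. These are the subject of this paper. They are the only remaining dimensions, since the Laplacian has no point interactions in dimension four or higher.

Let $X$ be a closed connected smooth Riemannian manifold of dimension $d\in\{2,3\}$, let $\delta$ be the Dirac mass at $x_0\in X$, and put $G:=(1-\Delta)^{-1}\delta$. Then $G\in L^2\setminus H^1$. Waves which feel the impurity are singular at $x_0$, and the energy space is
\[
V:=\{v=\phi_v+q_vG:\ \phi_v\in H^1(X),\ q_v\in\C\},\qquad \|v\|_V^2:=\|\phi_v\|_{H^1}^2+|q_v|^2 .
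\]
The number $q_v$ is called the \emph{charge}. As in the Euclidean theory \cite{ADFT03,CCT19}, the nonlinearity is a boundary condition relating the charge to the regular part. The equation for $u=\phi+qG$ is
\begin{equation}\label{cNLS}
\left\{\begin{aligned}
\ii\partial_tu+\Delta u&=-q\,\delta,\\
\phi(x_0,t)&=F(q(t)),\qquad F(q):=\kappa q+|q|^{2\sigma}q,\\
u(0)&=u_0\in V .
\end{aligned}\right.\tag{cNLS}
\end{equation}
Here $\sigma>0$. The constant $\kappa\in\R$ is arbitrary, so all the usual normalisations of the regular part are covered. The mass and the energy are
\[
M(u):=\|u\|_{L^2}^2,\qquad E(u):=\|\phi\|_{H^1}^2-\|u\|_{L^2}^2+\kappa|q|^2+\frac{|q|^{2\sigma+2}}{\sigma+1}.
\]

We parametrise flat two-tori by positive definite binary quadratic forms: $\T_Q^2$ is the torus whose Laplace eigenvalues are $Q(n)$, $n\in\Z^2$. These forms make up an open cone in $\R^3$, which we equip with Lebesgue measure. Our main result is the following.

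\begin{theorem}\label{thm:main}
There is a null set of forms $\mathcal Z$ with the following property. Suppose that either
\begin{enumerate}
\item[(i)] $X$ is any closed three-manifold and $\sigma>0$, or
\item[(ii)] $X=\T^2_Q$ with $Q\notin\mathcal Z$, and $\sigma\ge\frac12$.
\end{enumerate}
Then for every $u_0\in V$ there is a solution $u\in C(\R;V)$ of \eqref{cNLS}, and every solution with datum $u_0$ is a restriction of it. For all $t\in\R$,
\[
M(u(t))=M(u_0)\quad\text{and}\quad E(u(t))=E(u_0).
\]
The map $u_0\mapsto u$ is continuous from $V$ to $C([-T,T];V)$ for every $T>0$.
\end{theorem}

\begin{remark}
A \emph{solution} on an interval $I$ is a weakly continuous map $u=\phi+qG:I\to V$ such that
\begin{equation}\label{weak}
\ii\frac{\mathrm d}{\mathrm dt}\langle u,v\rangle=\langle\phi,\phi_v\rangle_{H^1}-\langle u,v\rangle+F(q)\overline{q_v}\qquad\text{for all }v\in V.
\end{equation}
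Taking $v\in H^1$ gives the first line of \eqref{cNLS}. If $\phi\in H^2$, taking $v=G$ then gives the second. Uniqueness in Theorem \ref{thm:main} holds in this whole class. No energy inequality or auxiliary space-time bound is assumed.
\end{remark}

\begin{remark}
The defocusing sign is needed only for the a priori bound in $V$. Since the charge of a solution is continuous, modifying $F$ for large $|q|$ gives local well-posedness of the focusing equation on the same manifolds.
\end{remark}

\begin{remark}
The main difficulty is in two dimensions. On $\R^d$ the charge solves a Volterra equation with a locally integrable kernel. Up to normalisation, the Laplace transform of this kernel is $1/W$, where $W$ is the regularised Green function on the diagonal. On $\R^2$ it decays only logarithmically, so there is no power of the frequency to spare. On a closed surface $W$ has poles at eigenvalues, with a zero between consecutive poles, and the bound $|1/W|\le1/\Im W$ deteriorates wherever the eigenvalues are sparse. This brings in the distribution of eigenvalues in intervals of every length, down to their mean spacing.
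\end{remark}

The information on the spectrum that we need comes from the next theorem. Write
\[
\cA(Q;\xi,h):=\#\{n\in\Z^2:\ |Q(n)-\xi|\le h\}.
\]

\begin{theorem}[Lattice points in thin annuli]\label{thm:annuli}
Let $\cK$ be a compact set of positive definite binary forms. There is $c=c(\cK)>0$ such that, for all $\eps>0$, $\xi\ge0$ and $h\ge1$,
\[
\big|\{Q\in\cK:\ \cA(Q;\xi,h)<ch\}\big|\lesssim_{\cK,\eps}h^{-3+\eps}.
\]
\end{theorem}

Chebyshev's inequality with a variance of the expected size would give only $h^{-1}$. We need both the larger exponent and the absence of a factor $\xi^\eps$.

We do not know whether Theorem \ref{thm:main} holds on the square two-torus. For that torus, and for every other closed surface, we prove the following. Let
\[
\mathcal D:=\{u\in V:\ (1-\Delta)\phi_u\in V,\ \phi_u(x_0)=F(q_u)\}.
\]

\begin{theorem}[Regular solutions on every surface]\label{thm:local}
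Let $X$ be a closed surface and $\sigma\ge\frac12$. Every $u_0\in V$ is the datum of a global solution $v$ which conserves mass and satisfies $E(v(t))\le E(u_0)$. If $u_0\in\mathcal D$, there are $T>0$ and a solution $u:[-T,T]\to\mathcal D$ which is Lipschitz with values in $V$ and conserves mass and energy. Every solution $v$ on $[-T,T]$ with $v(0)=u_0$ and $E(v(t))\le E(u_0)$ equals $u$.
\end{theorem}

\subsection{Method of Proof}
Solutions are constructed by compactness. As in \cite{LR25}, the central issue is uniqueness of the charge. The difference $r=q_1-q_2$ of two charges with the same datum satisfies
\begin{equation}\label{charge-intro}
W(\ii\partial_t+\ii L)(\e^{-Lt}r)=S(t)\,\e^{-Lt}r\qquad(L>0),
\end{equation}
where $S(t)$ is a real symmetric matrix acting on $\C=\R^2$. In three dimensions the local Weyl law gives $|W|\gtrsim L^{1/2}$, and uniqueness follows.

In two dimensions we invert $W$ only at frequencies below $L$. To treat the others, we pair \eqref{charge-intro} with a truncated Hilbert transform of $\e^{-Lt}r$. The left side produces $\Im W$. By the symmetry of $S$, the right side becomes a commutator, in which slowly varying coefficients cancel. We estimate this commutator with a paraproduct decomposition \cite{Bon81}. The necessary regularity of $S$ comes from an observability inequality, which recovers the charge from the modes of $u$. The estimates lose a small power of the logarithm of the frequency. In the spirit of Yudovich \cite{Yud63}, we absorb this loss by truncating at frequencies exponentially large in $L$. The result is a deterministic spectral criterion for uniqueness, valid on any closed surface.

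To verify the criterion we prove Theorem \ref{thm:annuli}. In the space of forms, the condition $|Q(n)-\xi|\le h$ defines a slab whose normal lies on the light cone. We apply refined decoupling for the cone \cite{GGGHMW} to the sum of these slabs. We never decouple below the angle $h^{-4}$, because at that angle two lattice points of the annulus rarely lie in the same sector. This is why the loss is $h^\eps$ rather than $\xi^\eps$.

\subsection{Previously Known Results}
Well-posedness is due to Adami and Teta \cite{AT01} on $\R$, to Adami, Dell'Antonio, Figari and Teta \cite{ADFT03} on $\R^3$, and to Carlone, Correggi and Tentarelli \cite{CCT19} on $\R^2$. These proofs use explicit Volterra kernels. Lee and Rout \cite{LR25} treated the circle, globally in $H^1$ and locally in $H^s$ for $\frac12<s<1$. Linear point interactions on compact manifolds and billiards go back to Colin de Verdi\`ere \cite{CdV82} and \v Seba \cite{Seb90}; see \cite{RU12} for flat tori. We know of no earlier well-posedness theorem for \eqref{cNLS} on a compact manifold of dimension two or three.

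The pair correlation of the values $Q(n)$ was determined for almost every $Q$ by Sarnak \cite{Sar97}, and under a Diophantine condition by Eskin, Margulis and Mozes \cite{EMM05}. Triple correlations were treated on average in \cite{ABR24}. Higher moments were computed in \cite{HR04,Wig06} for annuli much thicker than those needed here. Refined decoupling was introduced for the paraboloid in \cite{GIOW20}, building on \cite{BD15}. We use the version for the cone due to Gan, Guo, Guth, Harris, Maldague and Wang \cite{GGGHMW}.

\subsection{Outline of the Paper}
Section \ref{sec:prelim} collects notation and bounds on $W$. In Section \ref{sec:exist} we construct solutions and prove Theorem \ref{thm:main}(i). Section \ref{sec:unique} proves the uniqueness criterion on surfaces. Section \ref{sec:lattice} proves Theorem \ref{thm:annuli} and completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:local} is proved in Section \ref{sec:local}, and Section \ref{sec:open} lists open problems. Appendix \ref{app} derives the form of decoupling that we use.

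\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. A \emph{dyadic} number is one of $1,2,4,\dots$. We set $\langle u,v\rangle=\int_Xu\bar v$ and $\langle u,v\rangle_{H^1}=\langle\nabla u,\nabla v\rangle+\langle u,v\rangle$. The norm $\|\cdot\|_p$ is the Lebesgue norm on $\R$ or $\R^3$.

\subsubsection*{Fourier analysis in time}
Let $\hat f(\omega)=\int\e^{\ii\omega t}f(t)\dd t$, so that $D:=\ii\partial_t$ has symbol $\omega$. Fix a smooth even function $\zeta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
P_{\le N}=\zeta(D/N),\qquad P_N=P_{\le N}-P_{\le N/2},\qquad P_{>N}=1-P_{\le N},\qquad P_N^+=\Id_{D>0}P_N .
\]
We write $\nabla_\tau f=f(\cdot+\tau)-f$ and $\langle\omega\rangle=(1+\omega^2)^{1/2}$.

\subsubsection*{The spectral measure}
Let $(e_k)_{k\ge0}$ be a real orthonormal basis of $L^2(X)$ with $-\Delta e_k=\lambda_ke_k$. Set $a_k=e_k(x_0)$ and $u_k=\langle u,e_k\rangle$, so that $G_k=a_k/(1+\lambda_k)$. Define
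\[
\mu:=\sum_ka_k^2\,\delta_{\lambda_k},\qquad W(z):=\int\Big(\frac1{\xi-z}-\frac1{\xi+1}\Big)\dd\mu(\xi).
\]
On $\T^2_Q$ one has $\mu=\operatorname{vol}(\T_Q^2)^{-1}\sum_{n\in\Z^2}\delta_{Q(n)}$. In general,
\begin{equation}\label{ImW}
\Im W(\omega+\ii L)=\int\frac{L}{(\xi-\omega)^2+L^2}\dd\mu(\xi).
\end{equation}

\subsection{Preliminary Results}
The local Weyl law \cite{Hor68} states that
\begin{equation}\label{weyl}
\mu([0,\xi])=c_d\,\xi^{d/2}+O\big((1+\xi)^{(d-1)/2}\big),\qquad c_2=\frac1{4\pi},\quad c_3=\frac1{6\pi^2}.
\end{equation}
When $d=2$ it implies
\begin{equation}\label{tail}
\sum_{\lambda_k\ge N}|v_k|^2\lesssim N^{-1}\|v\|_V^2 .
\end{equation}
The embedding $V\subset L^2$ is compact and dense. Since $L^2$ is dense in $V^*$, for each $\eps>0$ we have
\begin{equation}\label{ehrling}
|q_v|^2\le\eps\|v\|_V^2+C_\eps\|v\|_{L^2}^2 .
\end{equation}
We also use a consequence of the boundedness of the Hilbert transform: if $k$ has bounded variation and $1<p<\infty$, then the norm of $k(D)$ on $L^p(\R)$ is $\lesssim_p\|k\|_\infty+\operatorname{Var}k$.

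\begin{lemma}\label{lem:W}
Let $L$ be sufficiently large.
\begin{enumerate}
\item[(a)] If $d=3$, then $|W(\omega+\ii L)|\gtrsim L^{1/2}$ for all $\omega\in\R$.
\item[(b)] If $d=2$, the multipliers $\Id_{\omega\le L}/W(\omega+\ii L)$ and $\Id_{\omega\le-L}/W(\omega)$ have norm $\lesssim_p1/\log L$ on $L^p(\R)$ for $1<p<\infty$.
\item[(c)] If $d=2$, then $\Im W(\omega+\ii L)\lesssim L/|\omega|$ for $\omega\le-L$, and $\Im W(\omega+\ii L)\gtrsim L/\omega$ for $\omega\ge L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
W(z)=\int_0^\infty\mu([0,\xi])\big((\xi-z)^{-2}-(\xi+1)^{-2}\big)\dd\xi .
\]
In the sector $\frac\pi4\le\arg z\le\pi$ we have $|\xi-z|\sim\xi+|z|$. For large $z$ in this sector, \eqref{weyl} therefore yields
\begin{align*}
W(z)&=-\tfrac1{4\pi}\sqrt{-z}+O(\log|z|)&&(d=3),\\
W(z)&=-\tfrac1{4\pi}\log(-z)+O(1),\qquad |W'(z)|\le\int\frac{\dd\mu(\xi)}{|\xi-z|^2}\lesssim\frac1{|z|}&&(d=2).
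\end{align*}
The second line shows that both multipliers in (b) have supremum and variation $O(1/\log L)$. It also gives the upper bound in (c). The lower bound follows by restricting \eqref{ImW} to $[0,\omega]$.

The first line proves (a) for $\omega\le L$. For $\omega\ge L$, put $g=L+C_0\sqrt\omega$. If $C_0$ is a large constant and $L\ge C_0^2$, then \eqref{weyl} gives $\mu([\omega,\omega+g])\gtrsim g\sqrt\omega$. Hence $\Im W(\omega+\ii L)\gtrsim L\sqrt\omega/g\gtrsim L^{1/2}$.
\end{proof}

\section{Construction of Global Solutions}\label{sec:exist}

\subsection{Existence}
Let $d\in\{2,3\}$ and $\sigma>0$. By the definition of the energy,
\begin{equation}\label{coercive}
\|u\|_V^2=E(u)+M(u)+(1-\kappa)|q_u|^2-\frac{|q_u|^{2\sigma+2}}{\sigma+1}\le E(u)+M(u)+C .
\end{equation}

\begin{proposition}\label{prop:exist}
For every $u_0\in V$ there is a solution on $\R$ with datum $u_0$ which is bounded in $V$ and satisfies $M(u(t))=M(u_0)$ and $E(u(t))\le E(u_0)$ for all $t$.
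\end{proposition}

\begin{proof}
Let $V_n=\operatorname{span}\{G,e_0,\dots,e_n\}$, and choose $u^n(0)\in V_n$ converging to $u_0$ in $V$. Imposing \eqref{weak} for $v\in V_n$ gives an ordinary differential equation for $u^n(t)\in V_n$, with a $C^1$ vector field. The imaginary part of the equation tested against $u^n(t)$ gives conservation of mass. The real part of the equation tested against $\partial_tu^n(t)$ gives conservation of energy. By \eqref{coercive}, the $u^n$ are global and uniformly bounded in $V$.

For each $k$, the functions $\langle u^n,e_k\rangle$ with $n\ge k$ are uniformly Lipschitz. These coefficients determine the weak topology on bounded subsets of $V$. By the Arzel\`a--Ascoli theorem, a subsequence converges in that topology, locally uniformly in time, to a weakly continuous $u$. In particular, the charges converge locally uniformly, and $u^n(t)\to u(t)$ in $L^2$. We can pass to the limit in the integrated form of \eqref{weak}, first for $v\in\bigcup V_n$ and then for all $v$ by density. The energy inequality follows from weak lower semicontinuity of $\|\phi\|_{H^1}^2$.
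\end{proof}

\subsection{Conservation Laws and Continuous Dependence}
The next argument is standard; compare \cite[Section 3]{LR25}.

\begin{proposition}\label{prop:soft}
If solutions of \eqref{cNLS} are uniquely determined by their data, then all the conclusions of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:exist} with initial time $t$ and datum $u(t)$. By uniqueness, $E(u_0)\le E(u(t))$, so energy is conserved. The identity in \eqref{coercive} now shows that $\|u(t)\|_V$ is continuous. Together with weak continuity, this gives $u\in C(\R;V)$.

Let $u^n$ be solutions with $u^n(0)\to u_0$ in $V$, and let $t_n\to t$. The compactness argument above and uniqueness give $u^n(t_n)\rightharpoonup u(t)$ in $V$. The norms converge by \eqref{coercive} and the conservation laws. Thus $u^n(t_n)\to u(t)$ in $V$, which proves locally uniform convergence.
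\end{proof}

\subsection{The Charge Equation and Uniqueness in Three Dimensions}\label{sec:charge}
Testing \eqref{weak} against $e_k$ and $G$ gives
\begin{equation}\label{modes}
(\lambda_k-D)u_k=a_kq,\qquad (D+1)\langle u,G\rangle=F(q).
\end{equation}
Because of the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to prove uniqueness forward in time. Take two solutions on $[0,T_0]$ with the same datum. By attaching solutions from Proposition \ref{prop:exist} at both ends, we may assume that they are defined on $\R$, are bounded in $V$, and agree for $t\le0$. Let $w$ be their difference, let $q_1,q_2$ be their charges, and put $r=q_1-q_2$. By \eqref{modes}, it is enough to show that $r=0$.

We have
\begin{equation}\label{Sdef}
F(q_1)-F(q_2)=Sr,\qquad S(t):=\int_0^1F'\big(q_2(t)+\theta r(t)\big)\dd\theta .
\end{equation}
Since $F$ is a gradient on $\R^2$, the matrix $S(t)$ is real and symmetric. It is bounded and continuous in $t$. For $\Im z>0$, the first equation in \eqref{modes} gives $\hat w_k(z)=a_k\hat r(z)/(\lambda_k-z)$. Inserting this into the second gives $W(z)\hat r(z)=\widehat{Sr}(z)$. Equivalently, for every $L>0$,
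\begin{equation}\label{charge}
W(D+\ii L)r_L=Sr_L,\qquad r_L:=\e^{-Lt}r\in L^2(\R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{charge}, Lemma \ref{lem:W}(a) and Plancherel's theorem, $L^{1/2}\|r_L\|_2\lesssim\|S\|_\infty\|r_L\|_2$. Taking $L$ large gives $r=0$. Proposition \ref{prop:soft} completes the proof.
\end{proof}

\section{Uniqueness in Two Dimensions}\label{sec:unique}

Let $X$ be a closed surface and fix $c_0>0$. A \emph{dyadic interval} is an interval $J=[jh,(j+1)h)$ with $h$ dyadic and $j\ge0$ an integer. We call it \emph{sparse} if $\mu(J)<c_0h$. Let $U_h$ be the union of all sparse intervals of length at least $h$. Our criterion is that, for some $c_0>0$,
\begin{equation}\label{S}
|U_h\cap[0,N]|\lesssim Nh^{-14/5}(\log N)^{3/2}\qquad\text{for all dyadic }h\ge1,\ N\ge2.\tag{S}
\end{equation}

\begin{theorem}\label{thm:criterion}
If \eqref{S} holds and $\sigma\ge\frac12$, then solutions of \eqref{cNLS} are uniquely determined by their data.
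\end{theorem}

We assume \eqref{S} throughout this section, and allow constants to depend on the solutions and cut-off functions under consideration. We fix
\[
p=\frac{11}4,\qquad m=\frac{22}7,\qquad\text{so that}\qquad\frac1p+\frac2m=1,\qquad\frac12-\frac1m=\frac1{2p}.
\]

\subsection{Regularity of the Charge}

\begin{lemma}\label{lem:reg}
Let $q_1,q_2$ be the charges of two solutions on $\R$ which are bounded in $V$. Let $\chi\in C_c^\infty(\R)$, and let $\Phi$ be locally Lipschitz on $\C^2$. Then
\begin{equation}\label{reg}
\big\|\nabla_\tau\big(\chi\Phi(q_1,q_2)\big)\big\|_p\lesssim|\tau|^{1/p}\big(\log(2+|\tau|^{-1})\big)^{1/5}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|\tau|\le1$. Since the charges are bounded,
\begin{equation}\label{lip}
|\nabla_\tau(\chi\Phi(q_1,q_2))|\lesssim|\nabla_\tau(\chi q_1)|+|\nabla_\tau(\chi q_2)|+|\nabla_\tau\chi| .
\end{equation}
It therefore suffices to treat $y=\chi q$, where $q$ is the charge of one solution $u$. By \eqref{modes},
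\begin{equation}\label{cutmodes}
a_ky=(\lambda_k-D)(\chi u_k)+\ii\chi'u_k .
\end{equation}

\emph{Positive frequencies.} Let $N$ be large. By \eqref{S}, the set $U_h$ does not meet $[0,4N]$ when $h\ge\sqrt N$. Choose smooth functions $\eta_h$, equal to $1$ on $U_h$ and supported within distance $h$ of it, with $|\eta_h^{(j)}|\lesssim_jh^{-j}$. Put $\eta_{1/2}=1$. Then
\[
P_N^+=\sum_{1\le h<2\sqrt N}P_N^+(\eta_{h/2}-\eta_h)(D),
\]
where the sum is over dyadic $h$.

Fix $h$. A smooth partition of unity at scale $h$ splits the corresponding symbol into $n_h$ nonzero pieces $b_i$. They are supported in boundedly overlapping intervals of length $2h$, and $|b_i^{(j)}|\lesssim_jh^{-j}$. For $h\ge2$ all pieces are supported within distance $h$ of $U_{h/2}$, which is a union of intervals of length $h/2$. Thus, for every $h\ge1$,
\[
n_hh/N\lesssim\pi_h:=\min\{1,h^{-14/5}(\log N)^{3/2}\}.
\]
The symbol vanishes on $U_h$. Hence the support of each $b_i$ meets a dyadic interval $J_i\subset[N/4,\infty)$ of length $h$ with $\mu(J_i)\ge c_0h$. Each interval occurs as $J_i$ for $O(1)$ indices $i$.

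Let $w_h(t)=h(1+h|t|)^{-2}$ and $I=\operatorname{supp}\chi$. If $\lambda_k\in J_i$, the kernels of $b_i(D)$ and $(\lambda_k-D)b_i(D)$ are both $O(hw_h)$. So \eqref{cutmodes} and the Cauchy--Schwarz inequality give
\[
a_k^2\,|b_i(D)y|^2\lesssim h^2\,w_h*(\Id_I|u_k|^2).
\]
We sum over $\lambda_k\in J_i$ and then over $i$. Using \eqref{tail}, we obtain the pointwise inequality
\[
\sum_i|b_i(D)y|^2\lesssim\frac hN\,w_h*\Id_I .
\]
By Plancherel's theorem, $\|\sum_ib_i(D)y\|_2\lesssim(h/N)^{1/2}$. By Cauchy--Schwarz, $\|\sum_ib_i(D)y\|_\infty\lesssim\pi_h^{1/2}$. Interpolating and summing over $h$ gives
\begin{equation}\label{posfreq}
\|P_N^+y\|_p\lesssim N^{-1/p}\sum_hh^{4/11}\pi_h^{3/22}\lesssim N^{-1/p}(\log N)^{1/5}.
\end{equation}
Indeed, $\frac{14}5\cdot\frac3{22}>\frac4{11}$, so the sum is dominated by $h\sim(\log N)^{15/28}$, and $\frac{15}{28}\cdot\frac4{11}<\frac15$.

\emph{Negative frequencies.} For $\omega\le-1$, solve \eqref{cutmodes} for $\widehat{\chi u_k}(\omega)$ and insert the result into
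\[
(D+1)\langle\chi u,G\rangle=\chi F(q)+\ii\chi'\langle u,G\rangle .
\]
This gives
\[
W(\omega)\hat y(\omega)=\widehat{\chi F(q)}(\omega)+\hat\rho(\omega),\qquad \hat\rho(\omega):=\ii\,\Id_{\omega\le-1}\sum_k\frac{a_k\,\widehat{\chi'u_k}(\omega)}{\lambda_k-\omega}.
\]
Since $\sum_ka_k^2(\lambda_k-\omega)^{-2}\lesssim|\omega|^{-1}$, we have $\rho\in H^{1/2}(\R)$. Bernstein's inequality then gives $\|\nabla_\tau\rho\|_p\lesssim|\tau|^{1/p}$. By Lemma \ref{lem:W}(b) and \eqref{lip}, for large dyadic $N_0$,
\begin{equation}\label{negfreq}
\|\nabla_\tau\Id_{D\le-N_0}y\|_p\le\frac C{\log N_0}\big(\|\nabla_\tau y\|_p+|\tau|^{1/p}\big),
\end{equation}
with $C$ independent of $N_0$.

Fix $N_0$ with $C/\log N_0\le\frac12$, and write $y=\Id_{D\le-N_0}y+y_0+\sum_{N\ge N_0}P_N^+y$. The function $y_0\in L^2$ has bounded Fourier support, so $\|\nabla_\tau y_0\|_p\lesssim|\tau|$. Absorbing the first term on the right of \eqref{negfreq} and using \eqref{posfreq}, we find
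\[
\|\nabla_\tau y\|_p\lesssim|\tau|^{1/p}+\sum_{N\ge N_0}\min\{1,N|\tau|\}\,N^{-1/p}(\log N)^{1/5}.
\]
This proves \eqref{reg}.
\end{proof}

\subsection{A Commutator Estimate}
Let $L$ be a large dyadic number. From now on, constants are independent of $L$. For $f\in L^2(\R)$, write $f_L=P_{\le L}f$ and $f_N=P_Nf$ for dyadic $N>L$. Define
\begin{gather*}
\|f\|_*^2:=\sum_{N\ge L}N^{-1/p}\|f_N\|_m^2,\qquad \|f\|_Y:=L^{2/9}\|f\|_*+\|\langle D/L\rangle^{-1/2}f\|_2,\\
\|f\|_Z:=\inf\{\|f^1\|_2+\|f^2\|_Y:\ f=f^1+f^2,\ f^1,f^2\in L^2\}.
\end{gather*}
Bernstein's inequality gives $\|f\|_*\lesssim\|f\|_2$. Therefore
\begin{equation}\label{Zembed}
\|f\|_*+\|\langle D/L\rangle^{-1/2}f\|_2\lesssim\|f\|_Z\le\|f\|_2 .
\end{equation}
Let $(f,g)=\Re\int f\bar g\dd t$ and
\[
\cJ:=\ii\,\Id_{D>L}-\ii\,\Id_{D<-L}.
\]
This operator commutes with complex conjugation, is antisymmetric for $(\cdot,\cdot)$, and is bounded in all the norms above.

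Let $A(t)$ be a real symmetric matrix. Equivalently, $Af=\alpha f+\gamma\bar f$ with $\alpha$ real. We put
\[
B_A(f,g):=\tfrac12\big[(Af,\cJ g)+(Ag,\cJ f)\big]=\tfrac12\big(g,(A\cJ-\cJ A)f\big).
\]

\begin{lemma}\label{lem:comm}
Suppose that $A\in L^1\cap L^\infty$ has bounded Fourier support, and set
\[
[A]:=\sup_{N\ge2L}N^{1/p}\|P_NA\|_p,\qquad C_A:=\|A\|_\infty+L^{-2/9}[A].
\]
Then $\|Af\|_Z\lesssim C_A\|f\|_Z$ and $|B_A(f,g)|\lesssim C_A\|f\|_Z\|g\|_Z$.
\end{lemma}

\begin{proof}
We have $\|Af\|_2\le\|A\|_\infty\|f\|_2$ and $|B_A(f,g)|\le\|A\|_\infty\|f\|_2\|g\|_2$. Also $\|P_{\le8L}f\|_2\lesssim\|f\|_Y$, and $B_A$ is symmetric. It therefore suffices to prove
\begin{equation}\label{commgoal}
\|AP_{>8L}f\|_Z\lesssim C_A\|f\|_Y,\qquad|B_A(P_{>8L}f,g)|\lesssim C_A\|f\|_Y\|g\|_Z .
\end{equation}
Write $AP_{>8L}f=\Pi f+\cR f$, where
\[
\Pi f=\sum_{N\ge16L}(P_{\le N/16}A)f_N,\qquad \cR f=\sum_{N\ge16L}\ \sum_{N'\ge N/8}(P_{N'}A)f_N .
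\]
The $N$th term of $\Pi f$ has frequencies in $\frac38N\le|\omega|\le\frac{17}8N$. Hence $\|\Pi f\|_Y\lesssim\|A\|_\infty\|f\|_Y$. The symbol of $\cJ$ is constant on each half of this set, and $\cJ$ commutes with conjugation, so $\Pi\cJ=\cJ\Pi$.

Each term $(P_{N'}A)f_N$ of $\cR f$ has frequencies at most $18N'$. H\"older's inequality with exponents $p,m,m$, followed by Cauchy--Schwarz and Young's inequality for sequences, gives
\begin{align*}
|(\cR f,g)|&\lesssim[A]\sum_{N'\ge 2L}(N')^{-1/p}\Big(\sum_{L\le N\le8N'}\|f_N\|_m\Big)\Big(\sum_{L\le N\le64N'}\|g_N\|_m\Big)\\
&\lesssim[A]\,\|f\|_*\|g\|_*\lesssim C_A\|f\|_Y\|g\|_Z .
\end{align*}
In particular $\|\cR f\|_2\lesssim C_A\|f\|_Y$, which proves the first bound in \eqref{commgoal}. The second follows from
\[
2B_A(P_{>8L}f,g)=(\cR\cJ f,g)+(\cR f,\cJ g).\qedhere
\]
\end{proof}

\subsection{Uniqueness of Solutions}

\begin{proposition}\label{prop:linear}
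Let $S_0$ be a continuous, compactly supported function with values in the real symmetric $2\times2$ matrices, such that
\begin{equation}\label{S0}
\|P_NS_0\|_p\lesssim N^{-1/p}(\log N)^{1/5}\qquad(N\ge2).
\end{equation}
Fix an integer $K\ge1$, and put $\Lambda=2^{KL}$ and $A=P_{\le\Lambda}S_0$. Suppose that $f,\rho\in L^2$, that $\hat f$ is supported in $[-2\Lambda,2\Lambda]$, and that
\begin{equation}\label{lineq}
W(D+\ii L)f=Af+\rho .
\end{equation}
If $L$ is sufficiently large, then $\|f\|_Z^2\lesssim\|\rho\|_2^2+\|\rho\|_2\|f\|_2$.
\end{proposition}

\begin{proof}
We write $W$ for $W(\omega+\ii L)$, and $o(1)$ for quantities which tend to zero as $L\to\infty$, uniformly in $f$ and $\rho$. Put $f_+=\Id_{D>L}f$, $f_-=f-f_+$, and
\[
I_\pm:=\frac1{2\pi}\int_{\pm\omega>L}\Im W\,|\hat f|^2\dd\omega .
\]
Since $\log\Lambda\lesssim L$, we have $[A]\lesssim L^{1/5}$. As $\frac15<\frac29$, it follows that $C_A\lesssim1$. For $A'=P_{>L}A$, uniform continuity of $S_0$ gives $\|A'\|_\infty=o(1)$, and so $C_{A'}=o(1)$.

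\emph{Step 1: we show that $\|f_+\|_Z^2\lesssim I_+$.} Let $\omega>L$ and let $h\ge L$ be dyadic. If $\omega\notin U_h$, the dyadic interval of length $h$ containing $\omega$ is not sparse, and \eqref{ImW} gives $\Im W\gtrsim L/h$. Write $f_+=f^1+f^2$, where $f^2=\Id_{U_L}(D)f_+$. Then $\|f^1\|_2^2\lesssim I_+$. By Lemma \ref{lem:W}(c), also $\|\langle D/L\rangle^{-1/2}f^2\|_2^2\lesssim I_+$.

For $L\le N\le4\Lambda$, decompose $U_L$ into the sets $U_h\setminus U_{2h}$. Since $p<\frac{14}5$, condition \eqref{S} gives
\[
\int_{U_L\cap(L,2N]}(\Im W)^{-p}\dd\omega\lesssim\sum_{h\ge L}\Big(\frac hL\Big)^pNh^{-14/5}L^{3/2}\lesssim NL^{-13/10}.
\]
We have $1-\frac1m=\frac12+\frac1{2p}$. The Hausdorff--Young and H\"older inequalities therefore give
\[
\|(f^2)_N\|_m\lesssim\big(NL^{-13/10}\big)^{1/(2p)}\Big(\int_{N/2}^{2N}\Im W\,|\hat f_+|^2\dd\omega\Big)^{1/2}.
\]
Thus $\|f^2\|_*\lesssim L^{-13/55}I_+^{1/2}$. Since $\frac{13}{55}>\frac29$, this completes Step 1.

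\emph{Step 2: frequencies below $L$.} By \eqref{lineq}, $f_-=k(D)(Af+\rho)$ with $k=\Id_{\omega\le L}/W$. By Lemma \ref{lem:W}(b), $k(D)$ has norm $O(1/\log L)$ on $L^2$ and $L^m$, and hence for $\|\cdot\|_Z$. Applying Lemma \ref{lem:comm} and absorbing the contribution of $f_-$, we get
\begin{equation}\label{fminus}
\|f_-\|_Z\le o(1)\big(\|f_+\|_Z+\|\rho\|_2\big).
\end{equation}
Moreover, $I_-\lesssim\|f_-\|_Z^2$ by Lemma \ref{lem:W}(c) and \eqref{Zembed}.

\emph{Step 3: the energy identity.} Pairing \eqref{lineq} with $\cJ f$ gives
\[
I_+-I_-=B_A(f,f)+(\rho,\cJ f).
\]
Write $Af=\alpha f+\gamma\bar f$. Since $\alpha$ is real and $\cJ f_+=\ii f_+$,
\[
B_A(f_+,f_+)=\Im\int\gamma\,\overline{f_+}^{\,2}\dd t .
\]
The Fourier transform of $f_+^2$ vanishes on $(-\infty,2L]$, so $P_{\le L}\gamma$ does not contribute to this integral. Hence $B_A(f_+,f_+)=B_{A'}(f_+,f_+)$. Lemma \ref{lem:comm} and \eqref{fminus} now give
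\[
I_-+|B_A(f,f)|\lesssim C_{A'}\|f_+\|_Z^2+\|f_-\|_Z\big(\|f_+\|_Z+\|f_-\|_Z\big)\le o(1)\big(\|f_+\|_Z^2+\|\rho\|_2^2\big).
\]
By Step 1, the term $o(1)\|f_+\|_Z^2$ can be absorbed into $I_+$. Thus $I_+\lesssim\|\rho\|_2^2+\|\rho\|_2\|f\|_2$. The proposition follows from Step 1 and \eqref{fminus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $r$ and $S$ be as in Section \ref{sec:charge}. Fix $T>0$ and a real $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,T]$. Put $S_0=\chi S$. Since $\sigma\ge\frac12$, the derivative $F'$ is locally Lipschitz. By \eqref{Sdef}, Lemma \ref{lem:reg} applies to $S_0$, $\chi r$ and $S_0r$. The kernel of $P_N$ has mean zero, so \eqref{reg} implies \eqref{S0}.

Let $y=\e^{-Lt}r$, which equals $\e^{-L|t|}r$. By \eqref{reg} and compact support, each $g\in\{S_0,\chi y,S_0y\}$ satisfies $\|\nabla_\tau g\|_2\lesssim L|\tau|^{1/4}$, and hence $\|P_{>\Lambda}g\|_2\lesssim L\Lambda^{-1/4}$. We choose $K\ge8T+8$ in Proposition \ref{prop:linear}, so that $L\Lambda^{-1/4}\lesssim\e^{-LT}$. Also $\|(1-\chi)y\|_2\lesssim\e^{-LT}$. It follows that $\|P_{>\Lambda}y\|_2\lesssim\e^{-LT}$.

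By \eqref{charge}, the function $f=P_{\le\Lambda}y$ satisfies \eqref{lineq} with
\[
\rho=P_{\le\Lambda}\big((1-\chi)Sy\big)-P_{>\Lambda}(S_0y)+S_0P_{>\Lambda}y+(P_{>\Lambda}S_0)f .
\]
Since $\|f\|_2+\|f\|_\infty\lesssim1$, we have $\|\rho\|_2\lesssim\e^{-LT}$. Proposition \ref{prop:linear} and \eqref{Zembed} give
\[
\|\langle D/L\rangle^{-1/2}(\e^{-Lt}r)\|_2\lesssim\e^{-LT/2}.
\]
For $\varphi\in C_c^\infty((-\infty,T/4))$, we deduce that
\[
\Big|\int r\bar\varphi\dd t\Big|\lesssim\e^{-LT/2}\|\e^{Lt}\varphi\|_{H^1}\longrightarrow0\qquad(L\to\infty).
\]
So $r=0$ on $(-\infty,T/4)$. As $T$ was arbitrary, $r=0$.
\end{proof}

\section{The Spectrum of Almost Every Flat Torus}\label{sec:lattice}

\subsection{Decoupling for the Cone}\label{sec:dec}
Consider the orthonormal frame
\[
\mathbf b_1(\theta)=2^{-1/2}(1,\cos\theta,\sin\theta),\qquad\mathbf b_2(\theta)=(0,-\sin\theta,\cos\theta),\qquad\mathbf b_3=\mathbf b_1\times\mathbf b_2 .
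\]
Fix $C_0\ge2$. For $R\ge1$ and $\theta\in\Theta:=R^{-1/2}\Z\cap[0,2\pi)$, define
\begin{align*}
\tau_\theta&:=\Big\{\sum_it_i\mathbf b_i(\theta):\ C_0^{-1}\le t_1\le C_0,\ |t_2|\le C_0R^{-1/2},\ |t_3|\le C_0R^{-1}\Big\},\\
|z|_\theta&:=|z\cdot\mathbf b_1(\theta)|+R^{-1/2}|z\cdot\mathbf b_2(\theta)|+R^{-1}|z\cdot\mathbf b_3(\theta)| .
\end{align*}
The next proposition is derived from refined decoupling in Appendix \ref{app}.

\begin{proposition}\label{prop:dec}
For $\theta\in\Theta$, let $f_\theta$ be a Schwartz function on $\R^3$ with Fourier support in $\tau_\theta$. Put $f_\theta^*(y)=\sup_z|f_\theta(y+z)|(1+|z|_\theta)^{-10}$. Then, for $H>0$ and $\alpha\ge H^{1/2}$,
\[
\Big|\Big\{y:\ \Big|\sum_\theta f_\theta(y)\Big|>\alpha,\ \sum_\theta f_\theta^*(y)^2\le H\Big\}\Big|\lesssim_{\eps,C_0}R^\eps\,\frac{H^2}{\alpha^6}\sum_\theta\|f_\theta\|_2^2 .
\]
\end{proposition}

\subsection{Pairs of Lattice Points in a Sector}
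We identify a form $Q$ with $y\in\R^3$ through
\[
Q(n)=y\cdot v(n),\qquad v(n):=(n_1^2+n_2^2,\ n_1^2-n_2^2,\ 2n_1n_2)=\sqrt2\,|n|^2\,\mathbf b_1(2\arg n).
\]
Constants may depend on $\cK$. Let $\xi$ be large and $1\le g\lesssim\xi^{1/3}$. Put
\begin{equation}\label{sdef}
s:=\max\{g^{-4},(g/\xi)^{1/2}\},\qquad R:=s^{-2}.
\end{equation}
Then $R\le g^8$, $g/\xi\le s^2$ and $gs\lesssim1$.

Let $\cN$ be the set of $n\in\Z^2$ with $\arg n\in[0,\pi)$ and $C^{-1}\xi\le|n|^2\le C\xi$. We take $C$ so large that $|Q(n)-\xi|\gtrsim\xi+|n|^2$ whenever $Q\in\cK$ and $n\notin\cN\cup(-\cN)$. For $\theta\in\Theta$, set
\begin{gather*}
\cN_\theta:=\{n\in\cN:\ \theta\le2\arg n<\theta+s\},\\
n_\theta(y,h):=\#\{n\in\cN_\theta:\ |y\cdot v(n)-\xi|\le h\},\qquad\cP(y,h):=\sum_\theta n_\theta(y,h)\big(n_\theta(y,h)-1\big).
\end{gather*}

\begin{lemma}\label{lem:pairs}
For $\ell\ge1$,
\begin{equation}\label{pairsavg}
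\int_{|y|\le\ell}\sum_\theta n_\theta(y,\ell g)\dd y\lesssim\ell^3g,\qquad\int_{|y|\le\ell}\cP(y,\ell g)\dd y\lesssim\ell^6g^2s .
\end{equation}
If $s=(g/\xi)^{1/2}$, then for every $y\in\cK$ we also have
\begin{equation}\label{pairspt}
\cP(y,\ell g)\lesssim\ell^6g\log^2(2g).
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\ell g$. Each of the $O(\xi)$ points of $\cN$ is counted on a slab of thickness $O(h/\xi)$. This gives the first bound.

Suppose that $|y|\lesssim\ell$ and that the pair $n\ne n'$ is counted by $\cP(y,h)$. Let $k=n-n'$. We claim that
\begin{equation}\label{kbound}
|k|\lesssim\ell s\sqrt\xi+h/\sqrt\xi\lesssim\ell s\sqrt\xi .
\end{equation}
This is immediate if $h>\xi/2$. Otherwise, the numbers $y\cdot v(n)/|n|^2$ and $y\cdot v(n')/|n'|^2$ are comparable to $1$ and differ by $O(\ell s)$. It follows that $\big||n|^2-|n'|^2\big|\lesssim h+\ell s\xi$. Since $n$ and $n'$ lie in the same sector, this proves \eqref{kbound}.

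The last two coordinates of $v(n)$ form the complex number $n^2$. Hence
\[
|v(n)-v(n')|\ge|k|\,|n+n'|\gtrsim|k|\sqrt\xi .
\]
Fix $n,n'$, and suppose that $h\le\xi/2$. If the pair is counted at $y$, then $|y|\gtrsim1$ and $|y\cdot(v(n)-v(n'))|\le2h$. So $y/|y|$ lies in a spherical band of area $O(h/(|k|\sqrt\xi))$. Given this direction, the conditions $|y\cdot v(n)-\xi|\le h$ and $|y|\le\ell$ confine $|y|$ to an interval of length $O(\ell h/\xi)$. The pair is therefore counted on a subset of $\{|y|\le\ell\}$ of measure
\[
\lesssim\ell^3h^2\xi^{-3/2}|k|^{-1}.
\]
If $h>\xi/2$, the same bound follows from $|y\cdot(v(n)-v(n'))|\le2h$ alone. Summing over $n\in\cN$ and over $k\neq0$ satisfying \eqref{kbound} proves the second bound in \eqref{pairsavg}.

For \eqref{pairspt}, we now have $|k|\lesssim\ell\sqrt g$. Fix $k=jk_0$, with $k_0$ primitive and $j\ge1$. In the Euclidean structure defined by $Q$, let $a$ and $b$ be the coordinates of $n$ along $k$ and perpendicular to $k$. From $|Q(n)-Q(n-k)|\le2h$ we get $|a|\lesssim|k|+h/|k|$. Thus
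\[
|b^2-\xi|\lesssim h+|k|^2+h^2/|k|^2\lesssim\ell^4g^2/|k|^2 .
\]
The values of $b$ on $\Z^2$ form a progression with spacing comparable to $1/|k_0|$. Since $g^{3/2}\lesssim\sqrt\xi$, the number of admissible $b$ is
\[
\lesssim1+\frac{\ell^4g^2|k_0|}{|k|^2\sqrt\xi}\lesssim\frac{\ell^4\sqrt g}{|k|}.
\]
For each $b$, the condition $|a^2+b^2-\xi|\le h$ confines $a$ to two intervals of length $O(\sqrt h)$. These contain $\lesssim1+\sqrt h/|k_0|\lesssim\ell\sqrt g/|k_0|$ lattice points. Therefore
\[
\cP(y,h)\lesssim\ell^5g\sum_{j,|k_0|\lesssim\ell\sqrt g}\frac1{j|k_0|^2}\lesssim\ell^6g\log^2(2g).\qedhere
\]
\end{proof}

\subsection{Fluctuations at a Single Scale}

\begin{lemma}\label{lem:scale}
Let $\psi$ range over a bounded set of real Schwartz functions whose Fourier transforms are supported in $\frac12\le|t|\le2$. Fix $0<\eta<\frac14$ and $C_2>0$. For large $\xi$ and $1\le g\lesssim\xi^{1/3}$, the set of $Q\in\cK$ such that
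\begin{equation}\label{event}
\Big|\sum_{n\in\Z^2}\psi\Big(\frac{Q(n)-\xi}g\Big)\Big|>g^{1-\eta}\qquad\text{and}\qquad\cA(Q;\xi,h)\le C_2h\ \text{ for all }h\ge g
\end{equation}
has measure $\lesssim g^{-3+7\eta}$, uniformly in $\xi$ and $\psi$.
\end{lemma}

\begin{proof}
We may assume that $g$ is large. Write $\psi=2\Re\psi^+$, where $\psi^+(x)$ is a superposition of the functions $\e^{\ii tx}$ with $\frac12\le t\le2$. Fix a Schwartz function $\chi$ on $\R^3$ with Fourier support in the unit ball and with $|\chi|\ge1$ on $\cK$. Set
\[
f_\theta(y):=\chi(y)\sum_{n\in\cN_\theta}\psi^+\Big(\frac{y\cdot v(n)-\xi}g\Big).
\]
The points outside $\cN\cup(-\cN)$ contribute $O(1)$ to the sum in \eqref{event}. Hence \eqref{event} implies $|\sum_\theta f_\theta(y)|\gtrsim g^{1-\eta}$.

In the variable $(\xi/g)y$, the frequencies of $f_\theta$ lie within $g/\xi\le R^{-1}$ of the segments $\{tv(n)/\xi:\frac12\le t\le2\}$, $n\in\cN_\theta$. They therefore lie in $\tau_\theta$ for a fixed $C_0$. We define $f_\theta^*$ and apply Proposition \ref{prop:dec} in this variable. The Jacobian is the same on both sides of its conclusion, so measures and $L^2$ norms may be computed in the variable $y$.

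All sums over $\ell$ below are dyadic. By the rapid decay of $\chi$ and $\psi^+$,
\[
|f_\theta(y)|\lesssim\sum_\ell\ell^{-10}\,\Id_{|y|\le\ell}\,n_\theta(y,\ell g).
\]
Since $\sum_\theta n_\theta^2=\sum_\theta n_\theta+\cP$, Cauchy--Schwarz and \eqref{pairsavg} give
\begin{equation}\label{L2}
\sum_\theta\|f_\theta\|_2^2\lesssim g+g^2s\lesssim g .
\end{equation}

A shift by $z$ in the rescaled variable changes the argument of each $\psi^+$ in $f_\theta$ by $O(|z|_\theta)$. Hence $f_\theta^*(y)\lesssim\sum_\ell\ell^{-10}n_\theta(y,\ell g)$. Under the second condition in \eqref{event}, it follows that
\[
\sum_\theta f_\theta^*(y)^2\lesssim g+\sum_\ell\ell^{-10}\,\cP(y,\ell g).
\]
If $s=(g/\xi)^{1/2}$, the last sum is $O(g\log^2(2g))$ by \eqref{pairspt}. If $s=g^{-4}$, its integral over $\cK$ is $O(g^{-2})$ by \eqref{pairsavg}, so it is at most $g$ outside a set of measure $O(g^{-3})$.

In either case, after discarding a set of measure $O(g^{-3})$, we can use Proposition \ref{prop:dec} with $H\sim g\log^2(2g)$ and $\alpha\sim g^{1-\eta}$. By \eqref{L2} and $R\le g^8$, the remaining set has measure
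\[
\lesssim g^{8\eps}\cdot g^2\log^4(2g)\cdot g^{-6+6\eta}\cdot g .
\]
Taking $\eps=\eta/16$ proves the lemma.
\end{proof}

\subsection{Proofs of the Main Results}
We use the classical estimate
\begin{equation}\label{circle}
\#\{n\in\Z^2:Q(n)\le t\}=\rho_Qt+O\big((1+t)^{1/3}\big),\qquad\rho_Q:=\frac{\pi}{\sqrt{\det Q}},
\end{equation}
which holds uniformly for $Q\in\cK$ and $t\ge0$; see \cite{Hla50}.

\begin{proof}[Proof of Theorem \ref{thm:annuli}]
The assertion is trivial for bounded $h$. By \eqref{circle}, the set in question is empty if $h$ exceeds a large multiple of $(1+\xi)^{1/3}$ and $c$ is small. We may thus assume that $\xi$ and $h$ are large and that $h\le g_1$. Here $g_1$ is the dyadic number in $[C_1\xi^{1/3},2C_1\xi^{1/3})$, and $C_1=C_1(\cK)$ is a large constant. Fix $0<\eta<\frac14$ with $8\eta\le\eps$.

Choose an even Schwartz function $\varphi\ge0$, positive on $[-1,1]$, with $\int\varphi=1$ and $\operatorname{supp}\hat\varphi\subset[-1,1]$. For $j\ge0$, define
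\[
\hat\psi_j(t)=\hat\varphi(2^{-j}t)\big(\zeta(t)-\zeta(2t)\big),\qquad\hat\Phi_j(t)=\hat\varphi(2^{-j}t)\zeta(t).
\]
These functions form a bounded set in the Schwartz class. Write
\[
\Sigma_g(\psi):=\frac1g\sum_{n\in\Z^2}\psi\Big(\frac{Q(n)-\xi}g\Big).
\]
For dyadic $g=2^{-J}g_1$, telescoping gives
\begin{equation}\label{telescope}
\Sigma_g(\varphi)=\sum_{j=0}^{J-1}\Sigma_{2^jg}(\psi_j)+\Sigma_{g_1}(\Phi_J).
\end{equation}
By \eqref{circle} and integration by parts, $\Sigma_{g_1}(\Phi_J)=\rho_Q+O(\xi^{1/3}/g_1+g_1/\xi)$. This is within $\rho_Q/4$ of $\rho_Q$ when $C_1$ and $\xi$ are large.

Call a dyadic scale $g<g_1$ \emph{bad} for $Q$ if $|\Sigma_g(\psi_j)|>g^{-\eta}$ for some $0\le j\le\log_2g$. Suppose that $g\ge g_0(\eta,\cK)$ and that no scale in $[g,g_1)$ is bad. Then \eqref{telescope} gives
\begin{equation}\label{density}
\tfrac12\rho_Q\le\Sigma_{g'}(\varphi)\le\tfrac32\rho_Q\qquad\text{for all dyadic }g'\in[g,g_1].
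\end{equation}
Using the positivity of $\varphi$ for scales up to $g_1$, and \eqref{circle} for larger scales, we obtain
\begin{equation}\label{upper}
\cA(Q;\xi,h')\le C_2h'\qquad\text{for all }h'\ge g/2,
\end{equation}
with $C_2=C_2(\cK)$.

Now let $g\ge g_0$. If some scale in $[g,g_1)$ is bad, let $g'$ be the largest one. Applying \eqref{upper} with $2g'$ in place of $g$, we see that \eqref{event} holds at scale $g'$ for one of $O(\log g')$ functions $\psi_j$. By Lemma \ref{lem:scale}, the forms with a bad scale in $[g,g_1)$ have measure
\[
\lesssim\sum_{g'\ge g}(g')^{-3+7\eta}\log g'\lesssim g^{-3+\eps}.
\]
All other forms satisfy \eqref{density} and \eqref{upper}. By \eqref{upper}, the points with $|Q(n)-\xi|>Kg$ contribute $O(1/K)$ to $\Sigma_g(\varphi)$. For a large $K=K(\cK)$, the lower bound in \eqref{density} therefore gives $\cA(Q;\xi,Kg)\gtrsim g$. The theorem follows by choosing the dyadic $g$ with $h/2<Kg\le h$.
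\end{proof}

\begin{corollary}\label{cor:S}
For almost every $Q$, the torus $\T_Q^2$ satisfies \eqref{S}.
\end{corollary}

\begin{proof}
It suffices to consider $Q$ in a compact set $\cK$. Choose $c_0=c_0(\cK)$ small. Then no interval $[0,h)$ is sparse, so every sparse interval which meets $[0,N)$, with $N$ dyadic, is contained in it. Moreover, if $J$ is sparse and has length $h\ge4$, then $\cA(Q;\xi,h/4)<ch/4$ for every $\xi$ in the interior of the middle half of $J$. Theorem \ref{thm:annuli} with $\eps=\frac1{10}$, Fubini's theorem and a sum over dyadic lengths give
\[
\int_\cK|U_h\cap[0,N]|\dd Q\lesssim Nh^{-29/10}.
\]
This bound is trivial for $h<4$. Summing over dyadic $h\ge1$ and $N\ge2$, we get
\[
\int_\cK\sum_{h,N}\frac{|U_h\cap[0,N]|}{Nh^{-14/5}(\log N)^{3/2}}\dd Q\lesssim\sum_hh^{-1/10}\sum_N(\log N)^{-3/2}<\infty .
\]
The integrand is thus finite for almost every $Q$, and for such $Q$ condition \eqref{S} holds.
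\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\mathcal Z$ be the null set from Corollary \ref{cor:S}. For $Q\notin\mathcal Z$, Theorem \ref{thm:criterion} gives uniqueness. Propositions \ref{prop:exist} and \ref{prop:soft} give the remaining assertions.
\end{proof}

\section{Well-posedness Above the Energy Space}\label{sec:local}

We prove Theorem \ref{thm:local}. Its first assertion is Proposition \ref{prop:exist}. Let $u_0=\phi_0+q_0G\in\mathcal D$.

\subsection{Existence of Regular Solutions}
Put $b=(1-\Delta)\phi_0\in V$. Then $\langle b,G\rangle=\phi_0(x_0)=F(q_0)$. Choose $b^n\in V_n$ converging to $b$ in $V$. After adding multiples of $G$ which tend to zero, we may assume that $\langle b^n,G\rangle=F(q_0)$. In the proof of Proposition \ref{prop:exist}, take
\[
u^n(0)=\sum_{k\le n}\frac{\langle b^n,e_k\rangle}{1+\lambda_k}\,e_k+q_0G .
\]
Then $u^n(0)\to u_0$ in $V$. The Galerkin equation gives $\ii\partial_tu^n(0)=b^n-u^n(0)$, which is bounded in $V$.

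Let $w=\partial_tu^n$, and let $q^n$ be the charge of $u^n$. Differentiate the Galerkin equation in time and test it against $w$ and $\partial_tw$. Since $q^n$ is uniformly bounded and $F'$ is locally Lipschitz, for almost every $t$ we obtain
\[
\Big|\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2\Big|\lesssim|q_w|^2,\qquad
\Big|\frac{\mathrm d}{\mathrm dt}\Big(\|\phi_w\|_{H^1}^2-\|w\|_{L^2}^2+\Re\big(\overline{q_w}\,F'(q^n)q_w\big)\Big)\Big|\lesssim|q_w|^3 .
\]
Add a large multiple of $\|w\|_{L^2}^2$ to the second quantity being differentiated, and call the result $\mathcal E$. By \eqref{ehrling}, $\mathcal E\sim\|w\|_V^2$. Thus $|\mathcal E'|\lesssim\mathcal E+\mathcal E^{3/2}$, and $\partial_tu^n$ is uniformly bounded in $V$ on some interval $[-T,T]$.

The limit $u$ is therefore Lipschitz from $[-T,T]$ to $V$. Testing \eqref{weak} against $\partial_tu(t)$ gives conservation of energy. Since $\langle u,v\rangle$ is $C^1$ for each $v\in V$, the weak derivative $\partial_tu(t)$ lies in $V$ for every $t$. Then \eqref{weak} gives $(1-\Delta)\phi=\ii\partial_tu+u\in V$ and $\phi(x_0)=F(q)$. Hence $u(t)\in\mathcal D$.

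\subsection{Weak--Strong Uniqueness}
We use the relative energy method; compare \cite{Str06}. Let $v$ be as in the theorem, put $w=v-u$, and consider $t\ge0$. In this subsection $(\cdot,\cdot)$ denotes $\Re\langle\cdot,\cdot\rangle$, extended to the pairing of $V^*$ with $V$. Equation \eqref{weak} reads $2(\ii\partial_tu,\cdot)=E'(u)$.

Both $w$ and $\partial_tu$ belong to $L^\infty_tV$ and have time derivatives in $L_t^\infty V^*$. We may therefore differentiate their pairings. This gives $\big|\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2\big|\lesssim|q_w|^2$ and
\begin{align*}
\frac{\mathrm d}{\mathrm dt}E'(u)w=2\frac{\mathrm d}{\mathrm dt}(\ii\partial_tu,w)&=E''(u)(\partial_tu,w)-\big(E'(v)-E'(u)\big)\partial_tu\\
&=-2\Re\Big[\big(F(q_v)-F(q_u)-F'(q_u)q_w\big)\overline{\partial_tq_u}\Big]=O(|q_w|^2).
\end{align*}
On the other hand, Taylor's formula gives
\[
E(v)-E(u)-E'(u)w\ge\|\phi_w\|_{H^1}^2-\|w\|_{L^2}^2-C|q_w|^2 .
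\]
Since $E(v)\le E(u)$ and $w(0)=0$, these bounds and \eqref{ehrling} imply
\[
\|w(t)\|_V^2\lesssim\int_0^t|q_w(t')|^2\dd t'\le\int_0^t\|w(t')\|_V^2\dd t' .
\]
By Gr\"onwall's inequality, $w=0$. Negative times follow by time reversal. This proves Theorem \ref{thm:local}. \qed

\section{Open Problems}\label{sec:open}
\begin{itemize}
\item Does Theorem \ref{thm:main} hold on the square two-torus? Let $s_1<s_2<\cdots$ be the sums of two squares. Condition \eqref{S} would imply $\sum_{s_j\le N}(s_{j+1}-s_j)^\gamma\lesssim N^{1+\eps}$ for $\gamma<\frac{19}5$. To our knowledge, such bounds are available only for $\gamma\le2$; see \cite{Hoo71,Pla87}.
\item Condition \eqref{S} fails on the round two-sphere, where consecutive eigenvalues near $\xi$ are about $2\sqrt\xi$ apart. Can uniqueness in $V$ fail there? Can the solutions of Theorem \ref{thm:local} lose regularity in finite time?
\item Does Theorem \ref{thm:annuli} hold with an arbitrary negative power of $h$, as Poisson statistics would suggest?
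\end{itemize}

\appendix

\section{Proof of Proposition \ref{prop:dec}}\label{app}

We use the notation of Section \ref{sec:dec}. For $\eta>0$ and $\theta\in\Theta$, let $\mathbb P_\theta$ be a boundedly overlapping cover of $\R^3$ by translates of the $R^\eta\times R^{1/2+\eta}\times R^{1+\eta}$ plank with axes $\mathbf b_1(\theta),\mathbf b_2(\theta),\mathbf b_3(\theta)$. The following is the $L^6$ case of the refined decoupling inequality of \cite{GGGHMW}; see also the appendix of \cite{Har22}. The constant $C_0$ in the definition of $\tau_\theta$ affects only the implied constant.

\begin{theorem}[Refined decoupling for the cone]\label{thm:refined}
Let $\eps>0$, and let $\eta>0$ be sufficiently small in terms of $\eps$. Let $B$ be a ball of radius $R$, and let $\mathbb W\subset\bigcup_\theta\mathbb P_\theta$ be a set of planks meeting $B$. For $T\in\mathbb W\cap\mathbb P_\theta$, let $f_T$ have Fourier support in $\tau_\theta$ and satisfy
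\[
\|f_T\|_{L^\infty(B\setminus T)}\lesssim R^{-10000}\|f_T\|_2 .
\]
Assume that each of $\|f_T\|_2$ and $\|f_T\|_6$ is constant over $\mathbb W$ up to a factor of $2$. Let $\Omega\subset B$ be a disjoint union of unit balls, each meeting at most $\nu\ge1$ of the planks $2T$, $T\in\mathbb W$. Then
\[
\int_\Omega\Big|\sum_{T\in\mathbb W}f_T\Big|^6\lesssim_{\eps,\eta,C_0}R^\eps\nu^2\sum_{T\in\mathbb W}\|f_T\|_6^6 .
\]
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Normalise $H=1$, so that $\alpha\ge1$. Let $\mathcal S$ be the set to be estimated. If $R$ is bounded, then $|\sum f_\theta|\lesssim1$ on $\mathcal S$, and the result follows from Chebyshev's inequality. We may thus take $R$ large.

For each $\theta$, tile $\R^3$ by planks $T'$ of half the dimensions above, and let $\mathbb P_\theta$ consist of the planks $T=2T'$. Let $k_\theta\ge0$ be a Schwartz function of integral one, obtained by rescaling a fixed function to the unit ball of $|\cdot|_\theta$. We choose the fixed function to have Fourier support in a small ball. Put
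\[
\chi_T=\Id_{T'}*k_\theta,\qquad f_T=\chi_Tf_\theta .
\]
Then $f_T$ has Fourier support in $\tau_\theta$, with $2C_0$ in place of $C_0$. Since $\chi_T\ge0$ and $\sum_{T\in\mathbb P_\theta}\chi_T=1$,
\begin{equation}\label{packets}
\sum_{T\in\mathbb P_\theta}\|f_T\|_2^2\le\|f_\theta\|_2^2 .
\end{equation}
Moreover, $\sum_{T\not\ni z}\chi_T(z)\lesssim_KR^{-K}$ for every $z$ and $K$.

Take boundedly overlapping balls $B$ of radius $R$ such that the balls $\frac12B$ cover $\R^3$. Fix one which meets $\mathcal S$. At a point of $\mathcal S\cap B$ we have $f_\theta^*\le1$, and hence
\begin{equation}\label{growth}
|f_\theta(z)|\lesssim\big(R+\operatorname{dist}(z,B)\big)^{10}\qquad(z\in\R^3).
\end{equation}
Discard the planks which do not meet $\mathcal S\cap B$. Of the remaining $O(R^2)$ planks, discard those with $\|f_T\|_\infty\le R^{-3}$. On $\mathcal S\cap B$ the discarded terms sum to $O(R^{-1})$, which is at most $\alpha/2$.

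For the planks that are left, Bernstein's inequality and \eqref{growth} show that $\|f_T\|_2$, $\|f_T\|_6$ and $\|f_T\|_\infty$ lie between fixed powers of $R$. The decay hypothesis of Theorem \ref{thm:refined} therefore holds. We split these planks into $O((\log R)^3)$ classes, on each of which the three norms are constant up to a factor of $2$.

Fix a class $\mathbb W$ with $\|f_T\|_\infty\sim a$. Suppose that $T\in\mathbb W\cap\mathbb P_\theta$ and that $y\in\mathcal S$ lies within distance $2$ of $2T$. Then
\[
a\lesssim\sup_z\chi_T(z)(1+|z-y|_\theta)^{10}f_\theta^*(y)\lesssim R^{10\eta}f_\theta^*(y).
\]
In particular $a\lesssim R^{10\eta}$. For each $y$ and $\theta$ there are $O(1)$ such planks, and $\sum_\theta f_\theta^*(y)^2\le1$. So every unit ball which meets $\mathcal S$ meets at most $\nu$ of the planks $2T$, where $1\le\nu\lesssim R^{20\eta}a^{-2}$.

Cover $\mathcal S\cap\frac12B$ by $O(1)$ disjoint families of unit balls which meet this set. Since $\|f_T\|_6^6\lesssim a^4\|f_T\|_2^2$, Theorem \ref{thm:refined} gives
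\[
\int_{\mathcal S\cap\frac12B}\Big|\sum_{T\in\mathbb W}f_T\Big|^6\lesssim R^{\eps+40\eta}\sum_{T\in\mathbb W}\|f_T\|_2^2 .
\]
Adding the classes, we obtain
\[
\alpha^6\,|\mathcal S\cap\tfrac12B|\lesssim R^{2\eps+40\eta}\sum_{T\cap B\ne\emptyset}\|f_T\|_2^2 .
\]
Each plank meets $O(R^\eta)$ of the balls $B$. We sum over $B$ and use \eqref{packets}. Since $\eps$ and $\eta$ can be taken arbitrarily small, the proposition follows.
\end{proof}

\end{document}
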